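\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Categories of free algebras over arbitrary rings]{On automorphisms of categories and endomorphism monoids of free algebras over arbitrary rings}
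\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any nonzero commutative ring, and let $\V$ be a variety of unital associative $R$-algebras that contains $R$ and is closed under passing from $A$ to $A[t]$. We find the automorphisms of every full subcategory of free $\V$-algebras containing an algebra of rank at least two, and in particular those of a single monoid $\End F$. Up to an inner automorphism, each of them twists the scalars by an automorphism of $R$ and replaces $xy$ by $xy-c[x,y]$, where $c\in R$. The same holds for the corresponding varieties without unit. The assertion fails if the condition on the rank or the closure condition is omitted. For group representations over an arbitrary ring, the automorphisms are shown to come from Morita equivalences. They are semi-inner whenever the ring has invariant basis number.
\end{abstract}

\maketitle

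\section{INTRODUCTION}\label{Intro}

For a variety $\V$, write $\Theta^0(\V)$ for the category of free $\V$-algebras on the finite subsets of a fixed infinite set. An automorphism of a category is \emph{inner} if it is isomorphic to the identity functor. Universal algebraic geometry leads to the problem of finding the automorphisms of $\Theta^0(\V)$ modulo the inner ones; see \cite{PZ}. A companion problem concerns the monoid $\End F$ of one free algebra, which is a full subcategory with a single object. This problem is usually harder, because the free algebra of rank one is no longer among the objects.

Plotkin and Zhitomirski \cite{PZ} solved the first problem in two cases. For associative algebras over an infinite field, every automorphism is semi-inner, possibly after composition with the mirror automorphism (see also Berzins \cite{Ber}). For group representations over a commutative domain, an automorphism is semi-inner provided that it preserves the regular representation of the infinite cyclic group up to isomorphism.

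Both problems were later solved over every field: for free associative algebras by Kanel-Belov, Berzins and Lipyanski \cite{BBL}, and for polynomial algebras by Belov-Kanel and Lipyanski \cite{BL}. Over a domain, Lipyanski \cite[Proposition 8.1]{Lip} described those automorphisms of the endomorphism monoid of a free associative algebra that are assumed to be induced by a bijection of the algebra. Tsurkov \cite{Ts} treated $\Theta^0(\V)$ for several classical varieties in characteristic zero. Free modules over rings with invariant basis number were treated in \cite{KLP}. The autoequivalences of the category of \emph{all} algebras were found by Clark and Bergman \cite{CB} over a domain, and by van Dobben de Bruyn \cite[Theorem 2]{vD} for commutative unital algebras over any commutative ring.

We remove the restrictions on the ring of coefficients. At the same time we allow a large class of subvarieties, and we treat categories and monoids together. The argument for algebras has four steps.

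1. We add all retracts to the category. An equivalence $\Phi$ then has the form $\Hom(B,-)$ for some algebra $B$, and the operations of $\Phi(A)$ are represented by morphisms. This is the method of derived operations of \cite{PZ}, except that $B$ is not yet known to be free. Representable functors with values in rings are studied in general in \cite{CB,BH}.

2. Linear parts of morphisms are also used in \cite{Lip,BL}. Here they show that $B/B^2$ is an invertible module and that $B$ is commutative.

3. On commutative algebras, the derived operations define a ring scheme whose fibres are affine lines. (For ring structures on the affine line over a reduced ring, compare \cite{DO}.) The action of this ring scheme on its tangent line at zero identifies it with the standard affine line. This step deals with nilpotents, zero divisors and line bundles at once.

4. Over an infinite field one shows that the derived operations are homogeneous by varying a scalar \cite{PZ,Ts}. We use a central indeterminate in place of the scalar, and prove that this is legitimate even if only two generators are available.

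The main result is Theorem~\ref{main}. It says that every equivalence between two full subcategories of free algebras, each containing an algebra of rank at least two, is a change of scalars followed by the replacement of $xy$ with $xy-c[x,y]$. Theorem~\ref{group} gives the resulting group of outer automorphisms. For all associative algebras, and for generic matrices, this group is $\Idem(R)\rtimes\Aut R$, where $\Idem(R)$ is the Boolean group of idempotents (Corollary~\ref{explicit}). So the description in \cite{PZ} remains true exactly when $R$ has no nontrivial idempotents. Examples~\ref{rankone} and~\ref{finite} show that neither the rank condition nor the condition on the variety can be omitted. Theorem~\ref{rep} and Corollary~\ref{repcor} treat group representations over any ring, commutative or not. The assumption on the regular representation turns out to be automatic for rings with invariant basis number, and false in general.

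Varieties without unit that are not closed under adjoining a unit, such as nilpotent ones, are not considered here.

\section{Basic results}\label{basic}

\subsection{Objects}
In this section and the next, $R$ and $S$ are nonzero commutative rings with unit. Varieties consist of associative algebras, and $t$ is a central indeterminate.

\begin{defn}
A variety $\V$ of unital $R$-algebras is \emph{polynomially closed} if $R\in\V$ and $A[t]\in\V$ for every $A\in\V$. In this case $\V^+$ denotes the variety of those algebras $A$ without unit for which $\widehat A=R\oplus A$ belongs to $\V$. We call $\V^+$ polynomially closed as well. Two such varieties have \emph{the same type} if both are unital or both are without unit.
\end{defn}

Over an infinite field $K$ every nontrivial unital variety is polynomially closed, since $A[t]$ embeds in $A^K$. Over any $R$, so is every unital variety defined by multilinear identities that hold in $R$. The variety of generic matrices, generated by $M_k(R[t])$, is another example. Indeed, the substitutions $t'\mapsto t^a$ separate the elements of $M_k(R[t,t'])$.

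A polynomially closed variety contains all commutative algebras. Its free algebras are graded by the degree in each generator $z$, because $z\mapsto tz$ extends to a homomorphism $F\to F[t]$. The free $\V^+$-algebra on $Z$ is the ideal generated by $Z$ in the free $\V$-algebra. Every $A\in\V$ lies in $\V^+$, since $\widehat A\cong R\times A$.

We write $F(Z)$ and $F_n$ for the free algebras of the variety in question. Thus $F_1$ is $R[t]$ or $tR[t]$, and the generators of $F_2$ are called $x,y$. Free algebras of a second variety $\W$, over $S$, are marked with a prime.

\begin{defn}
Let $\vp:S\to R$ be a ring isomorphism and let $c\in R$. The \emph{twist} $A^{\vp,c}$ of an $R$-algebra $A$ is the additive group of $A$ with the scalar multiplication $s*a=\vp(s)a$ and the product
\[
a\circ b=ab-c[a,b].
\]
\end{defn}

Twisting leaves homomorphisms unchanged as maps. The value $c=0$ gives a change of scalars, and $c=1$ also reverses the product. Direct calculation gives
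\begin{gather}
(a\circ b)\circ a'-a\circ(b\circ a')=c(1-c)[b,[a,a']],\label{assoc}\\
(A^{\vp,c})^{\psi,d}=A^{\vp\psi,\;c+(1-2c)\vp(d)}.\label{compose}
\end{gather}
On a given variety, a twist depends on $c$ only modulo the ideal
\[
\mathfrak a=\{r\in R: r[x,y]=0\text{ in }F_2\}.
\]

For a full subcategory $\C$ of a variety, let $\overline\C$ be the full subcategory of all retracts of its objects. This is the idempotent completion of $\C$. Hence equivalences and natural transformations extend from $\C$ to $\overline\C$. Note that $F(Z)$ is a retract of $F(Z')$ whenever $|Z|\le|Z'|$.

\subsection{The representing algebra}
Let $\V$ and $\W$ be polynomially closed varieties of the same type, over $R$ and $S$ respectively. We study equivalences under the following hypothesis.

\medskip
\noindent{\bf (H)} \emph{The full subcategories $\C\subseteq\V$ and $\D\subseteq\W$ contain the free algebras of ranks $0,1,2$. The functor $\Phi:\C\to\D$ is an equivalence. The algebras $B,X\in\C$ with $\Phi(B)\cong F_1'$ and $\Phi(X)\cong F_2'$ are retracts of free algebras of finite rank.}
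\medskip

For the rest of this section we assume (H), and we take the varieties to be \emph{without unit}. Fix $\iota:B\to F_N$ and $\rho:F_N\to B$ with $\rho\iota=\id_B$. Denote the generators of $F_N$ by $z_1,\dots,z_N$.

Put $Y(A)=\Hom(B,A)$. For $A\in\C$ there are natural bijections
\[
Y(A)\cong\Hom(F_1',\Phi(A))\cong\Phi(A).
\]
They make $Y(A)$ an $S$-algebra, whose zero is the zero homomorphism.

The algebra $X$ is a coproduct of two copies of $B$ \emph{in the category $\C$}, with injections $i_1,i_2$. We do not yet know that it is their coproduct in $\V$. Write $(\alpha,\beta):X\to A$ for the morphism determined by $\alpha,\beta\in Y(A)$. The elements $x+y,\,xy\in F_2'$ and $st\in F_1'$ correspond to morphisms $\sigma,\mu:B\to X$ and $h_s:B\to B$. The operations of $Y(A)$ are
\begin{equation}\label{ops}
\alpha\oplus\beta=(\alpha,\beta)\sigma,\qquad
\alpha\odot\beta=(\alpha,\beta)\mu,\qquad
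s*\alpha=\alpha h_s .
\end{equation}
The $S$-algebra $Y(B)=\End B$ is free on $\id_B$. Therefore the $h_s$ are distinct and commute with each other. Moreover, every $h\in\End B$ equals $p(\id_B)$ for some $p\in tS[t]$, and then
\begin{equation}\label{poly}
\alpha h=p(\alpha)\qquad(\alpha\in Y(A)).
\end{equation}

\subsection{Linear parts}
Put $L(A)=A/A^2$ and $L=L(B)$. If $Q$ is a retract of a free algebra of finite rank, then $L(Q)$ is finitely generated and projective. For two such algebras $Q$ and $Q'$, \emph{every linear map $L(Q)\to L(Q')$ is induced by a homomorphism $Q\to Q'$}. To obtain one, compose an embedding of $Q$ in a free algebra, a suitable linear substitution, and a retraction onto $Q'$.

For $\alpha\in Y(F_1)$, let $\partial\alpha:L\to R$ be the functional given by the coefficient of $t$. By the preceding remark, every functional on $L$ has this form. Let $\alpha_x,\alpha_y\in Y(F_2)$ be the composites of $\alpha$ with $t\mapsto x$ and $t\mapsto y$.

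\begin{lem}\label{linear}
For $\alpha,\beta\in Y(F_1)$ we have $\partial(\alpha\oplus\beta)=\partial\alpha+\partial\beta$ and $\partial(\alpha\odot\beta)=0$.
\end{lem}

\begin{proof}
Let $\zeta=\alpha_x\oplus\beta_y$. The substitutions $(x,y)\mapsto(t,0)$ and $(x,y)\mapsto(0,t)$ take $\zeta$ to $\alpha$ and $\beta$. So the linear part of $\zeta(b)$ is $\partial\alpha(b)x+\partial\beta(b)y$. The substitution $(x,y)\mapsto(t,t)$ now gives the first formula. The first two substitutions take $\alpha_x\odot\beta_y$ to zero, and the second formula follows in the same way.
\end{proof}

\begin{lem}\label{invertible}
The module $L$ is invertible and the algebra $B$ is commutative. Each $h_s$ acts on $L$ as a scalar $\vp(s)$, and $\vp:S\to R$ is a surjective ring homomorphism.
\end{lem}

\begin{proof}
Let $h=p(\id_B)$, and let $s$ be the coefficient of $t$ in $p$. By \eqref{poly} and Lemma~\ref{linear},
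\[
\partial(\alpha h)=\partial(s*\alpha)=\partial(\alpha h_s)\qquad(\alpha\in Y(F_1)).
\]
Functionals separate the elements of $L$, so $h$ and $h_s$ act on $L$ in the same way. Every endomorphism of $L$ is induced by some $h$, and hence by some $h_s$. Thus $\End_R L$ is commutative, and $L$ has rank at most one at every prime.

Let $e\in R$ be the idempotent that defines the locus where the rank is zero. Then $eB\subseteq B^2$, whence $eB=(eB)^2$. Since $\bigcap_n F_N^n=0$, it follows that $eB=0$. So every $\alpha\in Y(F_1)$ takes its values in $(1-e)F_1$, and $Y$ sends the endomorphism $t\mapsto et$ to the zero map. As $Y$ is faithful on $\C$, we get $e=0$.

Thus $L$ is invertible and $\End_RL=R$. The map $\vp$ is surjective by the first paragraph. It is clearly unital and multiplicative, and it is additive by Lemma~\ref{linear}.

Finally, localize at a prime $\p$ and choose $b\in B_\p$ that generates $L_\p$. For every $n$, the algebra $B_\p/B_\p^n$ is generated by $b$. So the commutators of $B_\p$ lie in $\bigcap_nB_\p^n$. This intersection is zero, because $B_\p$ embeds in the graded algebra $(F_N)_\p$.
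\end{proof}

\begin{lem}\label{cotangent}
The injections $i_1,i_2$ induce an isomorphism $L\oplus L\to L(X)$.
\end{lem}

\begin{proof}
The morphisms $(\id_B,0)$ and $(0,\id_B)$ show that this map is a split injection. Its complement is projective. It therefore suffices to show that a functional $\lambda$ on $L(X)$ that vanishes on both copies of $L$ is zero.

Let $\xi:X\to F_1$ induce $\lambda$. For $l=1,2$ we can write $\xi i_l\rho(z_j)=t^2q_{jl}(t)$. Define $H_l:B\to F_2$ as $\iota$ followed by the substitution $z_j\mapsto xy\,q_{jl}(x)$. Put $H=(H_1,H_2):X\to F_2$.

The substitutions $(x,y)\mapsto(t,0)$ and $(x,y)\mapsto(0,t)$ annihilate $H_1$ and $H_2$. By the coproduct property they annihilate $H$, so $H(X)\subseteq F_2^2$. The substitution $(x,y)\mapsto(t,t)$ takes $H_l$ to $\xi i_l$, and hence takes $H$ to $\xi$. Thus $\xi(X)\subseteq t^2R[t]$ and $\lambda=0$.
\end{proof}

\subsection{Derived operations on commutative algebras}
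We use the fibre criterion \cite[17.9.5]{EGA} in the following form. \emph{A homomorphism between flat, finitely presented, commutative unital $R$-algebras is an isomorphism if it becomes one over the residue field of every prime of $R$.}

Let $O=\widehat B$, and let $O'$ be the largest commutative quotient of $\widehat X$. Both are retracts of polynomial rings in finitely many variables. Hence both are flat and finitely presented. A subscript $k$ denotes extension of scalars to $k$.

\begin{lem}\label{fibres}
Let $k$ be the residue field of a prime $\p$ of $R$. Then $O_k=k[u]$ for some indeterminate $u\in B_k$, and there is $\gamma\in Y(F_1)$ with $\gamma_k(u)=dt$, where $d\in k^*$. Furthermore, the homomorphism $j:O\otimes_RO\to O'$ induced by $i_1,i_2$ is an isomorphism.
\end{lem}

\begin{proof}
As retracts of polynomial rings, $O_k$ and $O'_k$ are smooth affine domains. Their cotangent spaces at the augmentation are $L_k$ and $L(X)_k$. By Lemmas~\ref{invertible} and~\ref{cotangent}, their dimensions are $1$ and $2$.

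Choose $\alpha\in Y(F_1)$ with $\partial\alpha\ne0$ modulo $\p$. It induces a nonconstant homomorphism $O_k\to k[t]$, which is injective because $\dim O_k=1$. By the polynomial form of L\"uroth's theorem, the fraction field of $O_k$ is $k(u)$ for a polynomial $u$. We may assume that $u(0)=0$. The ring $O_k$ is normal and $k[t]$ is integral over it, so $u\in O_k$. Also $O_k\subseteq k(u)\cap k[t]=k[u]$.

Write the image of $\rho(z_i)$ in $O_k$ as $p_i(u)$, where $p_i(0)=0$. Choose a nonzero $d\in R/\p$ such that all the $p_i(dt)$ have coefficients in $R/\p$. Lift these polynomials to $q_i\in F_1$. Let $\gamma$ be $\iota$ followed by $z_i\mapsto q_i$. Since $\rho\iota=\id_B$, we have $\gamma_k(u)=dt$.

The morphism $(\gamma_x,\gamma_y):X\to F_2$ induces a homomorphism $g:O'_k\to k[x,y]$, and $gj_k$ is an isomorphism. So $g$ is a surjection between affine domains of dimension two. Hence $g$ is an isomorphism, and so is $j_k$. This holds for every $\p$, and the fibre criterion applies to $j$.
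\end{proof}

It follows that $(\alpha,\beta):X\to A$ exists and is unique for \emph{every commutative} algebra $A$ and all $\alpha,\beta\in Y(A)$. Formulas \eqref{ops} thus define natural operations on all these sets $Y(A)$.

These operations satisfy the axioms of an associative $S$-algebra. Indeed, an axiom in $r$ variables is an equality of two homomorphisms $O\to O^{\otimes r}$. It holds in $Y(F_1)$. The $r$-tuples from $Y(F_1)$ separate the elements of $O^{\otimes r}$, because this ring embeds in a polynomial ring as an augmented algebra, and a nonzero polynomial survives some substitution of positive powers of $t$ for its variables. So $\Spec O$ is a ring scheme, a priori without unit. In particular, \eqref{poly} holds for all commutative $A$.

\begin{lem}\label{line}
There is $\chi\in B$ such that $t\mapsto\chi$ defines an isomorphism $F_1\to B$. If $Y(A)$ is identified with $A$ by $\alpha\mapsto\alpha(\chi)$, then on every commutative algebra
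\[
a\oplus b=a+b,\qquad a\odot b=ab,\qquad s*a=\vp(s)a.
\]
The homomorphism $\vp$ is an isomorphism.
\end{lem}

\begin{proof}
Let $A$ be commutative and unital, and let $\alpha\in Y(A)$. The map $\beta\mapsto\alpha\odot\beta$ is an endomorphism of the $A$-scheme $\Spec(O\otimes A)$ that fixes the zero section. The cotangent module along this section is the invertible $A$-module $L\otimes A$. The endomorphism therefore acts on it by a scalar $\chi(\alpha)\in A$.

This scalar is natural in $A$ and vanishes for $\alpha=0$. By Yoneda's lemma, $\chi(\alpha)=\alpha(\chi)$ for an element $\chi\in B$. Since $0$ is neutral for $\oplus$, the differential of $\oplus$ at $(0,0)$ is ordinary addition. The algebra axioms and the chain rule now give
\begin{equation}\label{chi}
\begin{gathered}
\chi(\alpha\oplus\alpha')=\chi(\alpha)+\chi(\alpha'),\qquad
\chi(\alpha\odot\alpha')=\chi(\alpha)\chi(\alpha'),\\
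\chi(s*\alpha)=\vp(s)\chi(\alpha).
\end{gathered}
\end{equation}

Fix a residue field $k$, and use the coordinate $u$ of Lemma~\ref{fibres}. On this fibre, $\odot$ is given by an associative polynomial $m(u,v)$ with $m(u,0)=m(0,v)=0$.

We claim that $m\ne0$. Suppose otherwise, and apply \eqref{poly} to the natural map $B\to O_k$. It shows that every $h\in\End B$ induces the same endomorphism of $k[u]$ as some $h_s$. All these induced endomorphisms then commute. On the other hand, for $b\in B$, the composite of $\gamma$ with $t\mapsto b$ induces $u\mapsto d\,\bar b$, where $\bar b$ is the image of $b$ in $k[u]$. Every element of $uk[u]$ has a nonzero scalar multiple of the form $\bar b$. So among the induced endomorphisms are
\[
u\mapsto au^6\quad\text{and}\quad u\mapsto a'(u+u^2)
\]
for some $a,a'\in k^*$. One of their composites is a multiple of $(u+u^2)^6$, which has two distinct roots. The other is a multiple of $u^6(1+au^6)$, which has at least three distinct roots in $\bar k$ in every characteristic. This contradiction proves the claim.

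Let $n=\deg_u m\ge1$. The degree in $u$ of $m(m(u,v),w)$ is $n^2$, while that of $m(u,m(v,w))$ is at most $n$. So $n=1$, and similarly $\deg_vm=1$. Thus $m=\kappa uv$ with $\kappa\in k^*$, and the image of $\chi$ in $O_k$ is $\kappa u$.

By the fibre criterion, $t\mapsto\chi$ defines an isomorphism $R[t]\to O$. It restricts to an isomorphism $F_1\to B$. The formulas for the operations are \eqref{chi}, applied to $\widehat A$. In particular $h_s(\chi)=\vp(s)\chi$. As the $h_s$ are distinct, $\vp$ is injective.
\end{proof}

\section{Associative linear algebras}\label{algebras}

We now pass from commutative algebras to arbitrary ones. The distributive and associative laws involve three variables, whereas the category may contain nothing larger than $F_2$. The next lemma overcomes this difficulty.

\begin{lem}\label{central}
Let $F_2$ be the free algebra of rank two in a polynomially closed variety $\V^+$. If an associative polynomial $f(z,x,y)$ without constant term vanishes identically on $F_2$, then $f(t,x,y)=0$ in $\widehat F_2[t]$.
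\end{lem}

\begin{proof}
Write $f(t,x,y)=\sum t^if_{ij}$, where $f_{ij}\in\widehat F_2$ is homogeneous of degree $j$ in $x$. Take an integer $n>\deg f$, and consider
\[
A=(\widehat F_2/F_2^{\,n})[t]\big/(t^n-1).
\]
This algebra belongs to $\V$, and so to $\V^+$. Let $A'$ be its subalgebra generated, without using the unit, by $g=t(1+x)$ and $y$. It is a homomorphic image of $F_2$. Hence $f$ vanishes identically on $A'$.

The element $w=g^n-1=(1+x)^n-1$ is nilpotent. Expanding a vanishing power of $1-g^n$ shows that $1\in A'$, and therefore $w\in A'$. The binomial series for $(1+w)^{1/n}$ has coefficients in $\mathbb Z[1/n]$. It follows that $x$ and $t=g(1+x)^{-1}$ belong to $A'[1/n]$. Consequently $n^ex,\,n^et\in A'$ for some $e$, and in $A$ we have
\[
0=f(n^et,n^ex,y)=\sum n^{e(i+j)}t^if_{ij}.
\]
All degrees in this sum are less than $n$. So each $f_{ij}$ is annihilated by a power of $n$ in $\widehat F_2$. The same holds with $n+1$ in place of $n$, and hence $f_{ij}=0$.
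\end{proof}

\begin{prop}\label{twist}
Assume {\rm(H)}, for varieties of either type. Then $B\cong F_1$ and $X\cong F_2$. There are an isomorphism $\vp:S\to R$ and an element $c\in R$ such that $\Phi(A)\cong A^{\vp,c}$, naturally in $A\in\C$.
\end{prop}

\begin{proof}
First let the varieties be without unit. By Lemma~\ref{line} we may take $B=F_1$ and $Y(A)=A$. Both $X$ and $F_2$ are coproducts of two copies of $F_1$ in $\C$, so we may take $X=F_2$. The operations $\oplus$ and $\odot$ are then given by elements $\sigma(x,y),\mu(x,y)\in F_2$. Their images in $R[x,y]$ are $x+y$ and $xy$, and $s*a=\vp(s)a$.

Since $Y(F_2)$ is an associative algebra, $F_2$ satisfies the identities
\begin{gather*}
\mu(z,\sigma(x,y))=\sigma(\mu(z,x),\mu(z,y)),\\
\mu(\mu(z,x),y)=\mu(z,\mu(x,y)),\qquad
\mu(x,\mu(y,z))=\mu(\mu(x,y),z).
\end{gather*}
By Lemma~\ref{central} we may put $z=t$ in them. Every $a\in\widehat F_2[t]$ commutes with $t$, so $\mu(t,a)=\mu(a,t)=ta$. We obtain
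\[
\sigma(tx,ty)=t\sigma(x,y),\qquad \mu(tx,y)=t\mu(x,y)=\mu(x,ty).
\]
Thus $\sigma$ is homogeneous of degree one, and $\mu$ has degree one in each variable. Their images in $R[x,y]$ now force $\sigma=x+y$ and $\mu=(1-c)xy+c\,yx$ for some $c\in R$.

Now let the varieties be unital. The functor $\Phi$ takes the initial object $R$ to an object isomorphic to $S$. It therefore induces an equivalence between the categories of augmented objects $A\to R$ of $\C$ and $A'\to S$ of $\D$. Passing to augmentation ideals identifies these categories with full subcategories of $\V^+$ and $\W^+$.

This equivalence satisfies (H). Indeed, if an augmented algebra is a retract of $F_N$, its augmentation pulls back to $F_N$ and becomes the standard one after the generators are shifted by constants. By the first part, $B\cong F_1$ and $X\cong F_2$. The morphisms representing addition, multiplication and scalar multiplication preserve augmentations, so they are given by $x+y$, $xy-c[x,y]$ and $\vp(s)t$. These same morphisms define the operations on $\Phi(A)\cong\Hom(B,A)=A$ for every $A\in\C$. The unit of $A$ is also the unit of $A^{\vp,c}$, and the proof is complete.
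\end{proof}

\begin{thm}\label{main}
Let $\V$ and $\W$ be polynomially closed varieties of the same type over nonzero commutative rings $R$ and $S$. Let $\C\subseteq\V$ and $\D\subseteq\W$ be full subcategories such that either
\begin{enumerate}
\item[(a)] both consist of free algebras, of finite or infinite ranks, and each contains an algebra of rank at least two; or
\item[(b)] $\C=\V$ and $\D=\W$.
\end{enumerate}
Then for every equivalence $\Phi:\C\to\D$ there are an isomorphism $\vp:S\to R$, an element $c\in R$ and isomorphisms $\tau_A:A^{\vp,c}\to\Phi(A)$ such that
\[
\Phi(\nu)=\tau_{A'}\circ\nu\circ\tau_A^{-1}\qquad\text{for every }\nu:A\to A'\text{ in }\C.
\]
The isomorphism class of $\Phi$ determines $\vp$, and determines $c$ modulo $\mathfrak a$. In case {\rm(a)}, $\tau_A$ takes every basis of $A$ to a basis of $\Phi(A)$.
\end{thm}

\begin{proof}
The retracts of free algebras of finite rank are exactly the algebras $Q$ for which $\Hom(Q,-)$ preserves directed colimits and regular epimorphisms. Hence (H) holds in case (b).

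In case (a), extend $\Phi$ to an equivalence $\overline\C\to\overline\D$. We verify (H) for this extension. Choose an object of $\C$ of rank at least two, and another whose image has rank at least two. One of them is a retract of the other. Taking the larger one, we get $\Phi(F(Z))\cong F'(Z')$ with $|Z|,|Z'|\ge2$.

Suppose that $|Z|\le|Z'|$. The algebras $B$ and $X$ are retracts of $F(Z)$, so (H) holds if $Z$ is finite. Let $Z$ be infinite. The coproduct in $\W$ of $|Z|$ copies of $\Phi(F_1)$ is a retract of $F'(Z\times Z')\cong F'(Z')$. It thus belongs to $\overline\D$, and may be identified with $\Phi(F(Z))$. Therefore $\Phi(F(Z))$ is generated by the images of these copies. A split embedding $F_2'\to\Phi(F(Z))$ must then factor through $\Phi(F(Z_0))$ for some finite $Z_0\subseteq Z$. So $X$ and $B$ are retracts of $F(Z_0)$, and (H) holds.

If $|Z'|<|Z|$, this argument gives (H) for a quasi-inverse of $\Phi$. By Proposition~\ref{twist}, $\Phi(F_1)\cong F_1'$ and $\Phi(F_2)\cong F_2'$, so (H) holds for $\Phi$ too. In all cases Proposition~\ref{twist} supplies $\vp$, $c$ and $\tau$.

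Next let $A=F(Z)$ be any object in case (a), and let $\Phi(A)\cong F'(Z')$. The elements $\tau_A(z)$, $z\in Z$, exhibit $\Phi(A)$ as a coproduct of copies of $F_1'$ in $\overline\D$. If $|Z|\le|Z'|$, then $F'(Z)\in\overline\D$, so these elements form a basis. If $|Z'|<|Z|$, the same argument for a quasi-inverse gives $F(Z)\cong F(Z')$. This is impossible, as one sees by passing to polynomial rings.

It remains to prove uniqueness. A natural isomorphism $A^{\vp,c}\to A^{\vp',c'}$ on $\C$ extends to $\overline\C$. By Yoneda's lemma it has the form $a\mapsto w(a)$, where $w\in F_1$, and $w(0)=0$. It is bijective on $F_1$, so $w(v(t))=t$ for some $v$ with $v(0)=0$. Hence the linear coefficient $w_1$ of $w$ is a unit. Multiplicativity on $F_2$ gives $w(xy)=w(x)w(y)$ in $R[x,y]$. Comparing the coefficients of $y$, we find $w_1x=w_1w(x)$, that is, $w=t$. So $\vp=\vp'$ and $(c-c')[x,y]=0$.
\end{proof}

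\begin{cor}\label{monoid}
Let $\V$ and $\W$ be as in Theorem~\ref{main}, and let $F\in\V$ and $F'\in\W$ be free algebras of rank at least two. Every isomorphism of monoids $\End F\to\End F'$ is conjugation by an isomorphism $F^{\vp,c}\to F'$. In particular, if these monoids are isomorphic, then $R\cong S$ and the ranks are equal.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the categories with the single objects $F$ and $F'$.
\end{proof}

We turn to the group of automorphisms. Let $\Out\C$ be the group of isomorphism classes of autoequivalences of $\C$. For a variety $\U$ of $R$-algebras, the twists $A\mapsto A^{\vp,c}$ with $\vp\in\Aut R$ that map $\U$ into itself form a monoid under \eqref{compose}. Two twists are identified if they agree on $\U$. Denote the group of invertible elements of this monoid by $\Gamma(\U)$.

\begin{thm}\label{group}
Let $\C$ be as in Theorem~\ref{main}, and let $\U$ be the variety generated by $\C$. Then $\Out\C\cong\Gamma(\U)$. In case {\rm(a)}, every class in $\Out\C$ contains an automorphism fixing all objects. Thus $\Out\C=\Aut\C/\Inn\C$.
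\end{thm}

\begin{proof}
The twist attached to an autoequivalence takes the objects of $\C$ into $\U$. Twisting preserves subalgebras, homomorphic images and products, so this twist maps all of $\U$ into $\U$. Composition of autoequivalences corresponds to composition of twists. By the uniqueness in Theorem~\ref{main}, we obtain an injective homomorphism $\Out\C\to\Gamma(\U)$.

Conversely, an element of $\Gamma(\U)$ is an automorphism of the category $\U$ that preserves underlying sets. This settles case (b). In case (a), each $A\in\C$ is free in $\U$. So $A^{\vp,c}$ is free in $\U$ on the same basis, and there is an isomorphism $\theta_A:A\to A^{\vp,c}$. The rule $\nu\mapsto\theta_{A'}^{-1}\nu\theta_A$ is the required automorphism of $\C$.
\end{proof}

Let $\Idem(R)$ be the group of idempotents of $R$ under $(e,e')\mapsto e+e'-2ee'$. For an idempotent $e$, the twist $A^{\id,e}$ reverses the multiplication on $eA$ and keeps it on $(1-e)A$.

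\begin{cor}\label{explicit}
Let $\C$ be as in Theorem~\ref{main}; for example, $\C=\Theta^0(\V)$ or $\C=\End F_n$ with $n\ge2$. The following statements hold for $\V$ and for $\V^+$.
\begin{enumerate}
\item If $\V$ consists of all associative algebras, or is generated by $M_k(R[t])$ with $k\ge2$, then $\Out\C\cong\Idem(R)\rtimes\Aut R$.
\item If $\V$ consists of all commutative algebras, then $\Out\C\cong\Aut R$.
\item If $\V$ is defined by $[[x,y],z]=0$, then $\Out\C$ is the group of all pairs $(\vp,c)$ with $1-2c\in R^*$, under \eqref{compose}.
\item If $R$ is a field and some object of $\C$ does not satisfy $[[x,y],z]=0$, then only $c=0$ and $c=1$ can occur.
\end{enumerate}
\end{cor}

\begin{proof}
An invertible twist of the whole variety preserves free algebras, and so gives an element of $\Out\C$.

(1) The algebra $F_2^{\vp,c}$ must be associative. By \eqref{assoc}, $c(1-c)[y,[x,y]]=0$. Substituting the matrix units $x=e_{12}$ and $y=e_{11}$ shows that $c$ is idempotent, and also that $\mathfrak a=0$. Conversely, twists with idempotent $c$ preserve associativity, and by \eqref{compose} they form the stated group. They also preserve the variety of generic matrices. Indeed, $M_k(R[t])$ is isomorphic to its twist: apply $\vp$ to the coefficients and transpose the component belonging to $c$.

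(2) Here $\mathfrak a=R$, and every change of scalars preserves the variety.

(3) Upper triangular $3\times3$ matrices with scalar diagonal show that $\mathfrak a=0$. Every twist is associative by \eqref{assoc}. Its commutator is $(1-2c)[a,b]$, so it belongs to the variety. By \eqref{compose}, it is invertible exactly when $1-2c$ is a unit.

(4) This follows at once from \eqref{assoc}.
\end{proof}

The next two examples show that the hypotheses of Theorem~\ref{main} are needed.

\begin{exmp}[Rank one]\label{rankone}
Let $R=\FF_2\oplus M$, where $M=\FF_2\ve\oplus\FF_2\eta$ and $M^2=0$. The monoid $\End F_1$ is anti-isomorphic to $F_1$ under composition of polynomials. Write a polynomial as $f+g$, with $f\in\FF_2[t]$ and $g\in M[t]$. Then
\[
(f_1+g_1)\circ(f_2+g_2)=f_1(f_2)+g_1(f_2)+f_1'(f_2)g_2 .
\]
For $a,b\in\FF_2[t]$ put $U(\ve a+\eta b)=\ve a+\eta(b+a^2+a)$. This is an additive involution of $M[t]$. It fixes constants and commutes with substitutions $t\mapsto f\in\FF_2[t]$. Define
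\[
\Phi(f+g)=\begin{cases}f+U(g)&\text{if $f$ is constant},\\ f+g&\text{otherwise.}\end{cases}
\]
The displayed rule for composition shows that $\Phi$ is an automorphism. One checks separately the case where $f_1$ is constant, the case where only $f_2$ is constant, and the case where neither is.

An automorphism coming from a twist has the form $p\mapsto w\circ p^\vp\circ w^{-1}$, where $w$ is invertible under composition. Since $w^{-1}$ is linear modulo $M$, such an automorphism takes $\ve t$ to a polynomial of degree at most one. But $\Phi(\ve t)=\ve t+\eta(t^2+t)$. So the theorem fails for $\End F_1$, with or without unit.
\end{exmp}

\begin{exmp}[A variety that is not polynomially closed]\label{finite}
Let $\V$ be the variety of unital $\FF_2$-algebras generated by $\FF_8$. Its only twist is the identity. By interpolation, $F_n$ consists of all functions $\FF_8^n\to\FF_8$ that commute with the Frobenius map $\phi$.

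The map $\phi$ has two fixed points and two orbits of length three. So there is a permutation $\pi$ of $\FF_8$ with $\pi\phi\pi^{-1}=\phi^{-1}$. Conjugation by $\pi$ permutes each $F_n$ and respects substitution. It therefore defines an automorphism of $\Theta^0(\V)$ that fixes all objects. This automorphism takes the central element $t\mapsto t^2$ of $\End F_1$ to the different element $t\mapsto t^4$. Hence it is not inner.
\end{exmp}

\section{Category of group representations}\label{reps}

\subsection{Basic definitions}
In this section $R$ and $S$ are arbitrary nonzero rings with unit. A \emph{representation} $(M,G)$ over $R$ consists of a left $R$-module $M$ and a group $G$ acting on $M$ from the right by module automorphisms. A morphism is a compatible pair of a module homomorphism and a group homomorphism.

Let $H_n$ be the free group of rank $n$, and write $P[H]=\bigoplus_{h\in H}Ph$ for a module $P$ and a group $H$. The free representations of finite rank are
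\[
W_{m,n}=(R^m[H_n],H_n).
\]
As in \cite{PZ}, $(Rep\text{-}R)^0$ is the category of free representations on pairs of finite subsets of two fixed infinite sets, and $W_{1,1}$ is the regular representation.

Let $\C$ and $\D$ be full subcategories of free representations of finite rank, over $R$ and $S$. Assume that each contains some $W_{m,n}$ with $m,n\ge2$. Let $\Phi:\C\to\D$ be an equivalence. We again extend it to the categories of retracts $\overline\C$ and $\overline\D$. These have the zero object $(0,1)$.

\subsection{Invariants of equivalences}
We call an object $(M,1)$ a \emph{module} and an object $(0,G)$ a \emph{group}.

\begin{lem}\label{sorts}
The functor $\Phi$ and its quasi-inverse preserve modules and groups.
\end{lem}

\begin{proof}
A natural endomorphism of the identity functor of $\overline\C$ is determined by its values on $(R,1)$ and $(0,H_1)$. It acts by $v\mapsto rv$ and $g\mapsto g^k$ for fixed $r\in R$ and $k\in\mathbb Z$. Since $g\mapsto g^k$ is an endomorphism of $H_2$, we have $k=0$ or $k=1$. If $k=0$, compatibility with the action in $W_{1,1}$ forces $r=0$.

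So every nonzero natural endomorphism has $k=1$. Among these, the one with $r=0$, say $\ve$, is the only one such that $\ve\eta=\ve$ for every nonzero $\eta$. Hence equivalences preserve $\ve$. The modules are the objects on which $\ve$ is zero, and the groups are those on which it is the identity.
\end{proof}

\subsection{Derived binary operations}

\begin{lem}\label{groupsort}
We have $\Phi(0,H_i)\cong(0,H_i)$ for $i=1,2$. The group of $\Phi(M,G)$ is naturally isomorphic to $G$.
\end{lem}

\begin{proof}
The groups in $\overline\C$ are free. Up to isomorphism, $H_1$ is the only nontrivial one that is a retract of all the nontrivial ones. So $H_1$ is preserved, and so is the coproduct $H_2$ of two copies of it.

The group of $\Phi(M,G)$ is therefore the set $\Hom((0,H_1),(M,G))=G$, with a multiplication given by a word $w(x,y)\in H_2$. The only words that define an associative operation on $H_2$ are $1,x,y,xy,yx$ \cite[Proposition 1]{IH}. As $w$ defines a group, it is $xy$ or $yx$. In the second case we compose the identification with inversion, as in \cite{PZ}.
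\end{proof}

Choose $(P,1)\in\overline\C$ with $\Phi(P,1)\cong(S,1)$. A retraction $W_{m,n}\to(P,1)$ factors through $(R^m,1)$. So $P$ is finitely generated and projective, as is every module in $\overline\C$ or $\overline\D$. The module of $\Phi(M,G)$ is naturally identified with the set $\Hom_R(P,M)$.

\begin{lem}\label{modulesort}
The module $P$ is an invertible $R$-$S$-bimodule, and this identification is an isomorphism of $S$-modules.
\end{lem}

\begin{proof}
Let $(Q,1)$ correspond to $(S^2,1)$. It is a coproduct of two copies of $(P,1)$ in $\overline\C$, with injections $i_1,i_2$. Put $p_1=(\id,0)$ and $p_2=(0,\id)$. By the coproduct property, $i_1p_1+i_2p_2=\id_Q$.

The derived addition is represented by a map $\sigma:P\to Q$. Since zero is neutral for it, $p_1\sigma=p_2\sigma=\id_P$. Hence $\sigma=i_1+i_2$, and the derived addition is the ordinary one. The derived scalar multiplication is precomposition with endomorphisms of $P$. Since $\Phi(P,1)\cong(S,1)$, it identifies $S$ with the full ring of endomorphisms of $P$, acting on the right.

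In particular, $\Phi$ is additive on morphisms between modules. The identity of the finitely generated projective module $\Phi(R,1)$ is a finite sum of maps that factor through $S$. So the identity of $R$ is a finite sum of maps that factor through $P$. Thus $P$ is a finitely generated projective generator with endomorphism ring $S$. By Morita's theorem it is an invertible bimodule.
\end{proof}

\subsection{Derived action}
Denote by $\bullet$ the action of $G$ on $\Hom_R(P,M)$ that comes from $\Phi(M,G)$ through Lemmas~\ref{groupsort} and~\ref{modulesort}.

\begin{lem}\label{action}
We have $(\alpha\bullet g)(p)=\alpha(p)g$ for all $\alpha\in\Hom_R(P,M)$, $g\in G$ and $p\in P$.
\end{lem}

\begin{proof}
Choose $W_{m,n}\in\C$ whose image has at least two generators of each sort. It has $(P,1)$ and $(0,H_2)$ as retracts. So $P$ is a direct summand of $R^m$ and $n\ge2$. Therefore $(P[H_i],H_i)\in\overline\C$ for $i=1,2$.

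Let $x$ generate $H_1$, and let $\iota$ denote the inclusion of $P$ in $P[H_i]$. Write $(\iota\bullet x)(p)=\sum_i r_i(p)x^i$, where $r_i\in\End_RP$. Only finitely many $r_i$ are nonzero. By naturality,
\[
(\alpha\bullet g)(p)=\sum_i\alpha(r_ip)\,g^i
\]
in every object. Taking $g=1$ gives $\sum r_i=1$. For the free generators $g,h$ of $H_2$, the law $(\iota\bullet g)\bullet h=\iota\bullet(gh)$ reads
\[
\sum_{i,j}r_ir_j\,g^ih^j=\sum_ir_i\,(gh)^i .
\]
If $i\ne0,1$, the word $(gh)^i$ does not occur on the left, so $r_i=0$. The coefficient of $h$ gives $r_0r_1=0$. Since $r_0+r_1=1$, we also have $r_0^2=r_0$. It follows that $(\iota r_0)\bullet x=\iota r_0$.

Now $(P[H_1],H_1)$ is the coproduct of $(P,1)$ and $(0,H_1)$. Its image under $\Phi$ is therefore the regular representation $(S[H_1],H_1)$, which has no nonzero fixed vector. Hence $r_0=0$ and $r_1=1$.
\end{proof}

\subsection{Final description}

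\begin{thm}\label{rep}
Let $R$ and $S$ be arbitrary nonzero rings. Let $\C$ and $\D$ be full subcategories of free representations of finite rank over $R$ and $S$, each containing some $W_{m,n}$ with $m,n\ge2$. Every equivalence $\C\to\D$ is isomorphic to the functor
\[
\Phi_P:(M,G)\mapsto(\Hom_R(P,M),G)
\]
for an invertible $R$-$S$-bimodule $P$, which is unique up to isomorphism.
\end{thm}

\begin{proof}
Existence follows from Lemmas~\ref{groupsort}--\ref{action}. For uniqueness, extend the functor to retracts. Its value on $(R,1)$, together with the action of the endomorphisms of $R$, is the bimodule $P^{-1}=\Hom_R(P,R)$.
\end{proof}

If $R=S$ and $P\cong R$ as a left module, then $\Phi_P$ is isomorphic to the change of scalars by an automorphism of $R$. The automorphisms isomorphic to such functors are the \emph{semi-inner} ones.

\begin{cor}\label{repcor}
The group of automorphisms of $(Rep\text{-}R)^0$ modulo inner ones is isomorphic to the group of classes of invertible $R$-bimodules $P$ such that $P$ and $P^{-1}$ are free as left modules. If $R$ has invariant basis number, then every automorphism is semi-inner, and this group is $\Aut R/\Inn R$. In particular, it is $\Aut R$ for every commutative ring $R$.
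\end{cor}

\begin{proof}
The functor $\Phi_P$ takes $W_{m,n}$ to $((P^{-1})^m[H_n],H_n)$, and its quasi-inverse is $\Phi_{P^{-1}}$. So it defines an autoequivalence of $(Rep\text{-}R)^0$ exactly when $P$ and $P^{-1}$ are free.

The cardinality of the isomorphism class of $W_{m,n}$ in this category depends only on whether $m$ and $n$ vanish. The autoequivalence therefore matches classes of equal cardinality, and so is isomorphic to an automorphism.

If $P\cong R^a$ and $P^{-1}\cong R^b$, then $R\cong P\otimes_RP^{-1}\cong R^{ab}$ as left modules. Invariant basis number gives $a=1$. The invertible bimodules that are free of rank one on the left are classified by $\Aut R/\Inn R$.
\end{proof}

\begin{exmp}
By Leavitt \cite{Lea}, there is a ring $A$ with $A\cong A^4$ and $A\not\cong A^2$ as left modules. Put $R=A\times M_2(A)$. Then $R\cong R^4$ and $R\not\cong R^2$ as modules. Moreover,
\[
M_2(R)\cong M_2(A)\times M_4(A)\cong R
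\]
as rings. Hence $P=R^2$ carries the structure of an invertible $R$-bimodule, and
\[
P^{-1}=\Hom_R(P,R)\cong\Hom_R(P,P^2)\cong R^2 .
\]
By Corollary~\ref{repcor}, $P$ gives an automorphism of $(Rep\text{-}R)^0$. It takes $W_{1,1}$ to a copy of $W_{2,1}$. These representations are not isomorphic, since their modules of coinvariants are $R$ and $R^2$. So over a general ring an automorphism need not preserve the regular representation, and need not be semi-inner.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{BL} A. Belov-Kanel and R. Lipyanski, \emph{Automorphisms of the endomorphism semigroup of a free commutative algebra}, arXiv:0903.4839.

\bibitem{BH} G. M. Bergman and A. O. Hausknecht, \emph{Cogroups and Co-rings in Categories of Associative Rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

\bibitem{Ber} A. Berzins, \emph{The group of automorphisms of the category of free associative algebras}, arXiv:math/0502426.

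\bibitem{CB} W. E. Clark and G. M. Bergman, \emph{The automorphism class group of the category of rings}, J. Algebra 24 (1973), 80--99.

\bibitem{DO} C. Deninger and Y.-T. Oh, \emph{The universal deformation of the Witt ring scheme}, arXiv:1604.03319.

\bibitem{vD} R. van Dobben de Bruyn, \emph{Automorphisms of categories of schemes}, arXiv:1906.00921.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem{IH} N. Iwahori and A. Hattori, \emph{On associative compositions in finite nilpotent groups}, Nagoya Math. J. 7 (1954), 145--148.

\bibitem{BBL} A. Kanel-Belov, A. Berzins and R. Lipyanski, \emph{Automorphisms of the semigroup of endomorphisms of free associative algebras}, arXiv:math/0512273.

\bibitem{KLP} Y. Katsov, R. Lipyanski and B. Plotkin, \emph{Automorphisms of categories of free modules, free semimodules, and free Lie modules}, arXiv:math/0505151.

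\bibitem{Lea} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. 103 (1962), 113--130.

\bibitem{Lip} R. Lipyanski, \emph{Automorphisms of the semigroup of endomorphisms of free algebras of homogeneous varieties}, arXiv:math/0511654.

\bibitem{PZ} B. Plotkin and G. Zhitomirski, \emph{On automorphisms of categories of free algebras of some varieties}, arXiv:math/0501331.

\bibitem{Ts} A. Tsurkov, \emph{Automorphic equivalence in the classical varieties of linear algebras}, arXiv:1309.2314.

\end{thebibliography}

\end{document}
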